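# Matched replicas: Monte Carlo PDF fits that are Bayesian to third order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the Monte Carlo replica method can reproduce a Bayesian PDF fit, and construct pseudo-data that attain the best possible order. Let σ scale the experimental uncertainties in a closure test. If the theory surface is curved, standard replicas differ from the posterior by at least a constant times σ in total variation, whatever algorithm fits them. A shift of the pseudo-data centre reduces the error to O(σ²). Keeping one third of the residual and three quarters of the variance normal to the theory surface, with an explicit tangential correction, reduces it to O(σ³). No Gaussian pseudo-data do better in general. Each replica remains one ordinary χ² fit, with no weights or rejection step. The rates follow from a non-asymptotic bound whose constant is independent of the numbers of parameters and data points.

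## 1 Introduction

The uncertainty assigned to a set of parton distribution functions (PDFs) depends on how the experimental errors are propagated through the fit. The `Colibri` platform [1,2] allows the Hessian, Monte Carlo and Bayesian methods to be compared on the same model and data. In the closure tests of Ref. [1] the three give compatible results. That work suggests approximate Gaussianity as the reason, and recommends nested sampling for non-linear problems.

The replica method [3] is known to be Bayesian for linear models [4]. Its distribution for non-linear models was derived in Ref. [5], and generally differs from the posterior. The closest work to ours is Ref. [6], which computes the leading discrepancy between the two covariances in terms of the residual-weighted Hessian of the theory. These papers diagnose the discrepancy but do not remove it.

In statistics, refitted samples are corrected with importance weights or a Metropolis step [7–10], typically at the price of a determinant for each sample. The weighted likelihood bootstrap, which randomises the loss instead, does not in general match the posterior beyond leading order [11]. A separate line of work abandons refitting and corrects the Laplace approximation with higher derivatives [12]. Polynomial changes of variables reach any order in this way [13].

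In this work we ask how far the replica method itself can go, with Gaussian pseudo-data, one fit per replica and equal weights. The answer has three parts.

- **Changing the fit does not help.** For a curved theory, no optimiser, regulariser or stopping rule removes the first-order error of standard replicas.
- **Changing the pseudo-data does.** *Midpoint replicas* have a second-order error and *matched replicas* a third-order error, for any smooth positive prior.
- **Third order is optimal** in general for χ² fits to Gaussian pseudo-data.

To our knowledge, both prescriptions and both lower bounds are new. The tangent and normal decomposition that we use is classical in non-linear regression [14], and also underlies Refs. [5,7].

Section 2 defines the prescriptions and states their accuracy. Section 3 applies them to closure tests, and Section 4 discusses their scope. The proofs are in the appendices. All results are analytic, and no numerical fits are reported.

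## 2 Matched replicas: a Bayesian choice of pseudo-data

### 2.1 Likelihood and theory surface

Let $T:\Theta\subset\mathbb R^p\to\mathbb R^N$ be the forward map, for instance $T(\theta)=\mathrm{FK}[\mathbf f(\theta)]$ with DIS or hadronic FK-tables. We hold the covariance matrix $C$ fixed and choose units in which $C=I$. For data $D$ and prior $\pi$, the posterior is

$$\Pi_D(d\theta)\propto e^{-\chi^2(D,\theta)/2}\,\pi(d\theta),\qquad \chi^2(y,\theta)=|y-T(\theta)|^2 .$$

We compare distributions in total variation, $d(Q,\Pi)=\sup_E|Q(E)-\Pi(E)|$. This bounds the error in the probability of every statement about the PDFs or any derived observable. Throughout, $|\cdot|$ is the Euclidean norm over all indices of a tensor.

**Coordinates.** Let $\hat\theta$ be an interior best fit, at which the Jacobian $J$ has rank $p$. Place the origin of data space at $T(\hat\theta)$, and split that space into the range of $J$ and its orthogonal complement. Near the best fit,

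$$D=(0,r),\qquad T=(u,h(u)),\qquad h(0)=0,\quad\nabla h(0)=0 .$$

We use $u\in\mathbb R^p$ as the parameter and write the prior as proportional to $e^{\ell(u)}du$, with $\ell(0)=0$. If $\gamma$ denotes the standard Gaussian measure, the posterior is locally proportional to $e^{F}\gamma(du)$, where

$$F=\ell+\psi-\tfrac12|h|^2,\qquad \psi=r\cdot h. \tag{2.1}$$

**Curvature.** A subscript on $h$, $\psi$ or $\ell$ denotes the Taylor term of that degree. With $\alpha$ labelling the normal directions, we write

$$(h_2)_\alpha=\tfrac12u^TB_\alpha u,\quad \psi_2=\tfrac12u^TAu,\quad \Delta\psi_3=b\cdot u,\quad \ell_1=a\cdot u,\quad \ell_2=\tfrac12u^TLu,$$

$$H_\alpha=\operatorname{tr}B_\alpha,\qquad S=\sum_\alpha B_\alpha^2,\qquad W=\sum_\alpha H_\alpha B_\alpha .$$

Up to sign and normalisation, $A=\sum_\alpha r_\alpha B_\alpha$ is the matrix of Ref. [6].

### 2.2 Replica prescriptions

We draw pseudo-data of the form

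$$y=(z,\nu),\qquad \nu=s\,r+\sqrt\tau\,\varepsilon,\qquad z\sim\mathcal N(P^{-1}\beta,P^{-1}), \tag{2.2}$$

where $\varepsilon\sim\mathcal N(0,I_{N-p})$ is independent of $z$. We then minimise $\chi^2(y,\theta)$ as usual. Three choices will be compared.

| Prescription | Replica law | $s$ | $\tau$ | $P$ | $\beta$ |
|---|---|---|---|---|---|
| Standard | $Q_{\rm std}$ | 1 | 1 | $I$ | 0 |
| Midpoint | $Q_{\rm mid}$ | 1/2 | 1 | $I$ | $a$ |
| Matched | $Q_{\rm mat}$ | 1/3 | 3/4 | Eq. (2.3) | Eq. (2.3) |

For matched replicas,

$$P=(I-A)(I-\tfrac13A)^{-2}-L-\tfrac12W+\tfrac54S,\qquad \beta=(I-\tfrac13A)^{-1}a+\tfrac13b. \tag{2.3}$$

**Origin of the constants.** Refitting produces the non-Gaussian terms $3s\,\psi_3+2(\tau-1)|h_2|^2$ in the log-density of the replicas, as shown in Eq. (B.6). The posterior contains $\psi_3-\frac12|h_2|^2$. The values $s=1/3$ and $\tau=3/4$ therefore reproduce the whole cubic and quartic tensors, in any model. Eq. (2.3) corrects the remaining linear and quadratic terms.

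**Implementation.** In the original units, with Fisher matrix $\mathcal I=J^TC^{-1}J$, midpoint replicas are

$$y\sim\mathcal N\!\left(\frac{D+T(\hat\theta)}2+J\,\mathcal I^{-1}\nabla_\theta\log\frac{\pi}{\sqrt{\det\mathcal I}}\bigg|_{\hat\theta},\ C\right).$$

For the Jeffreys prior the gradient term vanishes, and only the central fit is needed.

For matched replicas, change the parameters linearly so that $\partial u/\partial\theta=I$ at $\hat\theta$. Let $T_\perp$ be the normal part of $T$, and set $\Gamma^k_{ij}=\partial_i\partial_ju^k$ and $\Lambda=\log\pi-\log|\det(\partial u/\partial\theta)|$. Summing over repeated indices, the chain rule gives

$$B_{ij}=\partial_i\partial_jT_\perp,\qquad a_i=\partial_i\Lambda,\qquad L_{ij}=\partial_i\partial_j\Lambda-\Gamma^k_{ij}a_k,$$

$$b_k=r\cdot\partial_i\partial_i\partial_kT_\perp-2A_{il}\Gamma^l_{ik}-A_{kl}\Gamma^l_{ii}.$$

These involve at most three derivatives of $T$ and are evaluated once, at the best fit.

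### 2.3 Accuracy

By a *fitting algorithm* we mean any measurable, possibly random, rule that returns a point of $\Theta$ from the pseudo-data. It may use the model and the prior, but it sees $D$ only through $y$. This includes random initialisation, penalties, training-validation splits and early stopping.

We first show that this freedom cannot make standard replicas exact outside the Gaussian case. No smoothness or rank assumption is needed here.

**Theorem 1.** *Suppose that, for some fitting algorithm and some fixed, possibly improper, prior, standard replicas have law $\Pi_D$ for all $D$ in a non-empty open set. Then there are a vector $m$ and a symmetric matrix $0\preceq M\preceq I$ such that the fitted prediction, given $y$, has law $\mathcal N(m+My,M-M^2)$. In particular, the posterior of the predictions is the Gaussian $\mathcal N(m+MD,M)$.*

To quantify approximate agreement, let $U\ni0$ be a convex open set on which $u$ is a valid coordinate. We identify $U$ with the corresponding neighbourhood of $\hat\theta$, and extend $h$ and $\ell$ in any way to $C^3$ functions on $\mathbb R^p$.

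**Non-linearity.** Set $\|g\|_*=\sum_{j=0}^2\|\nabla^jg\|_{L^{12}(\gamma)}$. We assume that $\nabla^2F\preceq\frac14I$ on $U$, and let $\kappa$ satisfy

$$\begin{aligned}
\|h_2\|_*,\ \|\psi_2\|_*,\ \|\ell_1\|_*&\le\kappa,\\
\|h-h_2\|_*,\ \|\psi_3\|_*,\ \|\ell_2\|_*&\le\kappa^2,\\
\|\psi-\psi_2-\psi_3\|_*,\ \|\ell-\ell_1-\ell_2\|_*&\le\kappa^3 .
\end{aligned}\tag{2.4}$$

Thus $\kappa$ measures how much the surface bends, and the prior varies, across the region allowed by the data.

**Tails.** Put $V_\nu=\frac12|h|^2-\nu\cdot h$. For a given prescription and fitting algorithm, let $\eta$ be the sum of:

- the Gaussian mass outside $U$;
- the posterior mass outside $U$;
- the probability that $\sup_U\|\nabla^2V_\nu\|_{\rm op}>1/2$;
- the probability that the fit fails to return a stationary point of $\chi^2(y,\cdot)$ in $U$.

**Theorem 2.** *There are absolute constants $K,\kappa_0>0$ such that, for $\kappa\le\kappa_0$, the matrix $P$ of Eq. (2.3) is positive definite and*

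$$\Big|\,d(Q_{\rm std},\Pi_D)-\tfrac12\mathbb E_\gamma\big|a\cdot u-\tfrac12(u^TAu-\operatorname{tr}A)\big|\,\Big|\le K(\kappa^2+\eta),$$

$$d(Q_{\rm mid},\Pi_D)\le K(\kappa^2+\eta),\qquad d(Q_{\rm mat},\Pi_D)\le K(\kappa^3+\eta).$$

The dimensions $p$ and $N$ enter only through the values of $\kappa$ and $\eta$.

### 2.4 Inconsistent data

When the data are in tension with the model, the residual is large and $A$ need not be small. Standard replicas are then wrong already at leading order [6]. The form of Eq. (2.3) was chosen to cover this case as well.

**Proposition 3.** *Fix $D$, take $C=\sigma^2I$ and let $\sigma\to0$. Suppose that $\Theta$ is compact and $T$ is continuous. Let $\hat\theta$ be the unique best fit, interior, with Jacobian of rank $p$ and $I-A\succ0$. Near $\hat\theta$, let $T$ be smooth and let the proper prior have a smooth positive density. With exact minimisation, $u$ converges in distribution to a centred Gaussian with the following covariance.*

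| Posterior | Standard | Midpoint | Matched |
|---|---|---|---|
| $(I-A)^{-1}$ | $(I-A)^{-2}$ | $(I-A/2)^{-2}$ | $(I-A)^{-1}$ |

Here $A$ is independent of $\sigma$, and the first two entries are the result of Ref. [6]. Matched replicas remove the discrepancy to all orders in $A$.

Midpoint replicas reduce it substantially. If the standard uncertainty along an eigenvector of $A$ is $\omega$ times the Bayesian one, the midpoint uncertainty is $2/(\omega+\omega^{-1})$ times the Bayesian one. An overestimate of 30% becomes an underestimate of 3.3%.

## 3 Case study: closure tests

We now consider Level-1 data, as in Ref. [1], with an overall scale for the uncertainties:

$$D=T(\theta^*)+\sigma\xi,\qquad \xi\sim\mathcal N(0,I),\qquad C=\sigma^2I.$$

We call the model *regular* if:

- $\Theta$ is compact with $\theta^*$ in its interior, $T$ is continuous, and $T(\theta)=T(\theta^*)$ only for $\theta=\theta^*$;
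- near $\theta^*$, $T$ is smooth with Jacobian of rank $p$, and the proper prior has a smooth positive density.

We call it *curved* if some $\partial_i\partial_jT(\theta^*)$ lies outside the range of the Jacobian. For data at which a prescription is undefined, standard replicas are used instead.

**Theorem 4.** *For a regular model, the following hold as $\sigma\to0$, with expectations taken over the Level-1 data.*

*(i) If the model is curved, there is $c>0$ such that, for all small $\sigma$, every fitting algorithm satisfies*

$$\mathbb E\,d(Q_{\rm std},\Pi_D)\ge c\,\sigma .$$

*(ii) With exact minimisation,*

$$\mathbb E\,d(Q_{\rm std},\Pi_D)=O(\sigma),\quad \mathbb E\,d(Q_{\rm mid},\Pi_D)=O(\sigma^2),\quad \mathbb E\,d(Q_{\rm mat},\Pi_D)=O(\sigma^3).$$

*(iii) For $T(\theta)=\theta^2$ with a uniform prior on $[1,2]$, exact fits to any Gaussian pseudo-data have expected error at least $c\,\sigma^3$, for some $c>0$. Their mean and variance may depend arbitrarily on $D$ and $\sigma$.*

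The algorithm in (i) may even be tuned to $\sigma$ and to the underlying law. Part (iii) shows that third order cannot be improved in the simplest model of a hadronic observable.

**Les Houches PDFs.** The 13-parameter model of Ref. [1] has $xf_g=A_gx^{\alpha_g}(1-x)^{\beta_g}$. The gluon component of every first parameter derivative lies in the span of $f_g$, $f_g\ln x$ and $f_g\ln(1-x)$. The second derivative in $\alpha_g$ contains the independent function $f_g\ln^2x$. The model is therefore curved, even with DIS data alone, whenever the FK-tables are injective on the span of these 14 derivatives.

We have not checked this condition or regularity against the actual tables. Under them, the agreement seen in Ref. [1] has an unavoidable first-order error, and matched replicas gain two orders.

**Circular theory.** The constants can be checked by hand on the toy model $T=(\cos\theta,\sin\theta)$ of Refs. [5,6]. Take a uniform prior and Level-0 data at $\theta^*=0$, and let $x=\theta/\sigma$. The posterior is proportional to $\exp(\sigma^{-2}\cos\sigma x)$. The replica fit gives

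$$x=\frac1\sigma\arctan\frac{\sigma z}{1-\sigma\nu}=z(1+\sigma\nu+\sigma^2\nu^2)-\tfrac13\sigma^2z^3+\dots$$

To order $\sigma^2$, its variance is $P^{-1}+(3\tau-2)\sigma^2$ and its fourth cumulant is $(12\tau-8)\sigma^2$. Here $r=a=0$ and $L=S=W=\sigma^2$, so Eq. (2.3) gives $P=1-\sigma^2/4$. The results to this order are as follows.

| | Bayesian | Hessian | Standard or midpoint | Matched |
|---|---|---|---|---|
| Variance | $1+\sigma^2/2$ | $1$ | $1+\sigma^2$ | $1+\sigma^2/2$ |
| Fourth cumulant | $\sigma^2$ | $0$ | $4\sigma^2$ | $\sigma^2$ |

## 4 Conclusions

For a curved theory, the leading difference between replica and Bayesian fits is caused by the pseudo-data, and no fitting algorithm can remove it. Shifting their centre gains one order. Matched replicas gain two, which is the most that Gaussian pseudo-data allow in general. They also recover the Bayesian covariance when the data are inconsistent. The fitting code is unchanged, and the output is an ordinary unweighted replica set.

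The upper bounds concern a single dominant minimum with a full-rank Jacobian. They do not cover flat directions of an unregularised network, active hard positivity constraints or competing modes. We have not evaluated the constant $K$, nor the size of $\kappa$ in a global fit. A numerical comparison with nested sampling in `Colibri` is the natural next step.

## Appendix A: Exact agreement

We prove Theorem 1. Translate data space so that the open set contains $D=0$, and let $\mathbb E$ refer to the joint law of $(y,\theta)$ at $D=0$.

Moving the data to $D$ tilts the replica experiment by $e^{D\cdot y}$ and the posterior by $e^{D\cdot T(\theta)}$. Agreement therefore means that, for all measurable $g\ge0$,

$$\mathbb E\big[g(\theta)e^{D\cdot y}\big]=k(D)\,\mathbb E\big[g(\theta)e^{D\cdot T(\theta)}\big],$$

with $0<k(D)<\infty$ independent of $g$. Choosing $g=1_Ee^{-D\cdot T}$, for any set $E$ of positive probability, gives

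$$\mathbb E\big[e^{D\cdot(y-T)}\mid\theta\in E\big]=k(D).$$

A moment generating function that is finite near zero determines the law. Hence $y-T$ is independent of $\theta$.

Cramér's theorem [15] states that if a sum of independent random vectors is Gaussian, then each of them is Gaussian, possibly degenerate. Applied to $y=T+(y-T)$, it gives $T\sim\mathcal N(m,M)$ and $y-T\sim\mathcal N(-m,I-M)$, with $0\preceq M\preceq I$. Gaussian conditioning yields $T\mid y\sim\mathcal N(m+My,M-M^2)$. Averaging over $y\sim\mathcal N(D,I)$ gives the last claim. ∎

## Appendix B: The non-asymptotic bound

We prove Theorem 2 by approximating each distribution by a polynomial times $\gamma$. All constants in this appendix are absolute. We write $\delta=\kappa^3+\eta$, and may assume $\eta\le1/2$. Expectations and norms refer to independent standard Gaussian vectors $u$ and $\varepsilon$.

### B.1 Preliminaries

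Let $\mathsf N=u\cdot\nabla-\Delta$. We use the following standard facts, whose constants do not depend on the dimension.

1. *Gaussian integration by parts:* $\mathbb E[g\,\mathsf Ng']=\mathbb E[\nabla g\cdot\nabla g']$ and $\mathbb E(\mathsf Ng)^2=\mathbb E|\nabla g|^2+\mathbb E|\nabla^2g|^2$.
2. *Hypercontractivity* [16, Sec. 1.4]: a vector-valued polynomial $g$ of degree at most two satisfies $\|g\|_{12}\le K\|g\|_2$.
3. *Meyer's inequality* [16, Sec. 1.5]: $\|\mathsf Ng\|_6\le K\sum_{j=0}^2\|\nabla^jg\|_6$.
4. *The logarithmic Sobolev inequality* [17]: if $\mu\propto e^{-\Psi}du$ on a convex open set and $\nabla^2\Psi\succeq\frac12I$, then $\mathrm{KL}(\mu'\|\mu)\le\int|\nabla\log(d\mu'/d\mu)|^2d\mu'$.

We also need an elementary estimate. Let $\Omega$ be an event of probability at least $1-\eta$. Suppose that $X=X_1+X_2+X_3$ on $\Omega$, with

$$\|X_1\|_3\le K\kappa,\qquad \|X_2\|_3+\|1_\Omega X_3\|_3\le K\kappa^2,\qquad \|1_\Omega X_3\|_1\le K\kappa^3. \tag{B.1}$$

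Then

$$\big\|1_\Omega(1+X+\tfrac12X^2)-(1+X_1+X_2+\tfrac12X_1^2)\big\|_1+\mathbb E[1_\Omega|X|^3]\le K\delta. \tag{B.2}$$

On $\Omega$, this follows by applying Cauchy–Schwarz to $(X-X_1)(X+X_1)$. On the complement, Hölder's inequality gives a contribution of at most $K(\eta+\kappa\eta^{2/3}+\kappa^2\eta^{1/3})\le K\delta$.

Finally, $H=2\,\mathbb Eh_2$ and $b=2\,\mathbb E\nabla\psi_3$, so Eq. (2.4) implies

$$|a|,|A|,|B|,|H|\le2\kappa,\qquad |b|,|L|,|S|,|W|\le2\kappa^2 .$$

In particular $|P-I|\le K\kappa$, and $P\succ0$ for small $\kappa_0$.

### B.2 The posterior

Define

$$F_1=\ell_1+\psi_2,\qquad F_2=\ell_2+\psi_3-\tfrac12|h_2|^2,$$

$$Y_1=F_1-\mathbb EF_1,\qquad Y_2=F_2-\mathbb EF_2-\tfrac12\mathbb EY_1^2,\qquad Y_3=F-F_1-F_2 .$$

The sum $Y=Y_1+Y_2+Y_3$ differs from $F$ by a constant. By Eq. (2.4) and Hölder's inequality, $\|Y_j\|_6+\|\nabla Y_j\|_6\le K\kappa^j$.

Since $\nabla^2F\preceq\frac14I$ on $U$, Fact 4 applies to $\mu\propto1_Ue^{2Y}\gamma$. Taking $\mu'=\gamma(\cdot\mid U)$ gives

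$$\log\mathbb E[e^{2Y}\mid U]\le2\,\mathbb E[Y\mid U]+4\,\mathbb E[|\nabla Y|^2\mid U]\le K.$$

Now $|e^Y-1-Y-\frac12Y^2|\le\frac16|Y|^3(1+e^Y)$. By Cauchy–Schwarz, the integral of this over $U$ is $O(\kappa^3)$. Together with Eq. (B.2), this gives

$$\|1_Ue^Y-q\|_1\le K\delta,\qquad q=1+Y_1+Y_2+\tfrac12Y_1^2 .$$

Since $\mathbb Eq=1$, normalising $1_Ue^Y$ costs another $O(\delta)$. The posterior mass outside $U$ is at most $\eta$. Hence, for all $E$,

$$\Pi_D(E)=\mathbb E[1_{E\cap U}\,q]+O(\delta). \tag{B.3}$$

### B.3 The replicas

Let $e^G$ be the density of $z$ relative to $\gamma$, and put $M=I-P$. Then $G(z)=\beta\cdot z+\frac12(z^TMz-\operatorname{tr}M)-n$, where

$$n=\tfrac12\beta^TP^{-1}\beta-\tfrac12\log\det P-\tfrac12\operatorname{tr}M=\tfrac12|\beta|^2+\tfrac14|M|^2+O(\kappa^3).$$

By Fact 2 we may write $G=G_1+G_2+G_3-\frac12\mathbb EG_1^2$. Here the $G_j$ have degree at most two and satisfy $\|G_j\|_*\le K\kappa^j$, and $G_1,G_2$ have mean zero.

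Standard replicas have $G_1=G_2=0$. Midpoint replicas have $G_1=\ell_1$ and $G_2=0$. For matched replicas, expanding Eq. (2.3) gives

$$\begin{aligned}
G_1&\simeq\ell_1+\tfrac13\psi_2,\\
G_2&\simeq\ell_2+\tfrac13(Aa+b)\cdot u+u^T\big(\tfrac16A^2+\tfrac14W-\tfrac58S\big)u,
\end{aligned}\tag{B.4}$$

where $\simeq$ denotes equality up to an additive constant.

**Change of variables.** A point $u\in U$ is stationary for $\chi^2(y,\cdot)$ exactly when $z=u+v(u)$, with $v=\nabla V_\nu$. If $\sup_U\|\nabla v\|_{\rm op}\le1/2$, this map is a local diffeomorphism, and it is injective because $U$ is convex. Let $\Omega$ be the event that $u\in U$ and that $\nu$ satisfies this bound.

Unless it fails, the fit must return the unique stationary point in $U$. Changing variables from $z$ to $u$ at fixed $\nu$ therefore gives

$$Q(E)\ge\mathbb E[1_\Omega1_Ee^X]-\eta,\qquad X=G(u+v)-u\cdot v-\tfrac12|v|^2+\log\det(I+\nabla v).$$

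**Expansion.** Since $G$ is quadratic and $\nabla v$ is symmetric,

$$X=G+\nabla G\cdot v+\tfrac12v^TMv-\mathsf NV_\nu-\tfrac12|v|^2-\tfrac12|\nabla v|^2+\varrho .$$

Expanding the logarithm of each eigenvalue shows that $|\varrho|\le K\min(|\nabla v|^2,|\nabla v|^3)$ on $\Omega$.

Put $\zeta=\sqrt\tau\,\varepsilon$ and split $V_\nu=V_1+V_2+V_3$, where

$$\begin{aligned}
V_1&=-s\psi_2-\zeta\cdot h_2,\\
V_2&=\tfrac12|h_2|^2-s\psi_3-\zeta\cdot(h-h_2),\\
V_3&=\tfrac12(h-h_2)\cdot(h+h_2)-s(\psi-\psi_2-\psi_3).
\end{aligned}$$

The function $V_j$ and its first two derivatives are $O(\kappa^j)$ in $L^6$. For the products, this follows from the Leibniz rule and Hölder's inequality. For the terms containing $\zeta$, it follows from Fact 2 applied at fixed $u$. Fact 3, applied at fixed $\zeta$, then gives $\|\mathsf NV_j\|_6\le K\kappa^j$.

Set

$$\begin{aligned}
X_1&=G_1-\mathsf NV_1,\\
X_2&=G_2-\tfrac12\mathbb EG_1^2+\nabla G_1\cdot\nabla V_1-\mathsf NV_2-\tfrac12|\nabla V_1|^2-\tfrac12|\nabla^2V_1|^2 .
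\end{aligned}$$

Apart from $\varrho$, every term of $X-X_1-X_2$ is $O(\kappa^3)$ in $L^3$. The term $1_\Omega\varrho$ is $O(\kappa^3)$ in $L^1$ and $O(\kappa^2)$ in $L^3$. Thus Eq. (B.1) holds.

For all real $X$ we have $e^X\ge1+X+\frac12X^2-\frac16|X|^3$. Eq. (B.2) now yields

$$Q(E)\ge\mathbb E[1_{E\cap U}\,\tilde q]-K\delta,\qquad \tilde q=\mathbb E_\varepsilon\big[1+X_1+X_2+\tfrac12X_1^2\big].$$

**Normalisation.** By Fact 1, $\mathbb EX_1=0$ and

$$\mathbb EX_1^2=\mathbb EG_1^2-2\,\mathbb E[\nabla G_1\cdot\nabla V_1]+\mathbb E|\nabla V_1|^2+\mathbb E|\nabla^2V_1|^2=-2\,\mathbb EX_2 .$$

Hence $\mathbb E\tilde q=1$, and Hölder's inequality gives $\mathbb E[1_U\tilde q]=1+O(\delta)$ as before. Applying the lower bound to the complement of $E$ gives the matching upper bound, so

$$Q(E)=\mathbb E[1_{E\cap U}\,\tilde q]+O(\delta). \tag{B.5}$$

### B.4 Matching

Write $\tilde q=1+Z_1+Z_2+\frac12Z_1^2$, with $Z_1=\mathbb E_\varepsilon X_1$ and $Z_2=\mathbb E_\varepsilon X_2+\frac12\operatorname{Var}_\varepsilon X_1$. On a homogeneous polynomial of degree $k$, $\mathsf N$ acts as $k-\Delta$. Therefore

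$$\mathsf Nh_2=2h_2-H,\qquad \mathsf N\psi_3=3\psi_3-b\cdot u,\qquad \mathsf N|h_2|^2=4|h_2|^2-u^T(W+2S)u .$$

Moreover,

$$\mathbb E_\varepsilon|\nabla V_1|^2=u^T(s^2A^2+\tau S)u,\qquad \operatorname{Var}_\varepsilon X_1=\tau|2h_2-H|^2\simeq4\tau|h_2|^2-2\tau\,u^TWu,$$

and $\nabla^2V_1$ does not depend on $u$. Collecting terms, we find $Z_1\simeq G_1+2s\psi_2$ and

$$\begin{aligned}
Z_2\simeq{}&3s\,\psi_3+2(\tau-1)|h_2|^2+G_2-s\,\nabla G_1\cdot Au-s\,b\cdot u\\
&+u^T\big[-\tfrac12s^2A^2+(\tfrac12-\tau)W+(1-\tfrac12\tau)S\big]u .
\end{aligned}\tag{B.6}$$

Both $Y_1$ and $Z_1$ have mean zero, which fixes the first-order constant.

- **Standard replicas.** Here $Y_1-Z_1=a\cdot u-\frac12(u^TAu-\operatorname{tr}A)$, and the other terms of $q-\tilde q$ are $O(\kappa^2)$ in $L^1$.
- **Midpoint replicas.** Here $Z_1=Y_1$, so $\|q-\tilde q\|_1=O(\kappa^2)$.
- **Matched replicas.** Again $Z_1=Y_1$. Insert Eq. (B.4) and $\nabla G_1=a+\frac13Au$ into Eq. (B.6). The linear terms cancel. The coefficients of $A^2$, $W$ and $S$ are $\frac16-\frac19-\frac1{18}$, $\frac14-\frac14$ and $-\frac58+\frac58$, which all vanish. This leaves $Z_2\simeq\ell_2+\psi_3-\frac12|h_2|^2\simeq Y_2$. Since $\mathbb Eq=\mathbb E\tilde q=1$, we conclude that $\tilde q=q$.

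By Eqs. (B.3) and (B.5), $d(Q,\Pi_D)=\frac12\|q-\tilde q\|_1+O(\delta)$. The three statements follow. ∎

## Appendix C: Small uncertainties

Constants may now depend on the model and the prior. We put $R=\log(1/\sigma)$, and call a quantity *negligible* if it is $O(\sigma^k)$ for every $k$. The standard normal density and distribution function are denoted by $\phi$ and $\Phi$.

### C.1 Proof of Theorem 4(ii)

Except with negligible probability, $|\xi|\le R$. In that case $|T(\hat\theta)-T(\theta^*)|\le2\sigma R$ and $|r|\le|\xi|$. Compactness and identifiability give $\hat\theta\to\theta^*$ uniformly.

By the inverse function theorem, there is $\rho>0$ such that the unscaled tangent coordinate charts a neighbourhood of $\hat\theta$ onto the ball of radius $2\rho$, for all $\hat\theta$ near $\theta^*$. For small $\rho$, identifiability ensures that this neighbourhood contains every $\theta$ with $|T(\theta)-T(\hat\theta)|<\rho$.

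The graph function $\bar h$ and the log-prior $\bar\ell$ in this chart have uniformly bounded derivatives of each order. Cut them off smoothly outside radius $\rho$. In units of the uncertainties, which we use from here on,

$$h(u)=\sigma^{-1}\bar h(\sigma u),\qquad \ell(u)=\bar\ell(\sigma u).$$

Taylor's theorem gives Eq. (2.4) with $\kappa=K\sigma(1+|\xi|)$.

Take $U=\{|u|<8R\}$, whose complement has negligible Gaussian mass. On $U$ we have $\nabla^2F=O(\sigma R)$. Except with negligible probability $|y|\le3R$, and then $\nabla^2V_\nu=O(\sigma R)$ on $U$ as well. A global minimiser satisfies $|T-y|\le|y|$, so $|T|\le6R$. It therefore lies in $U$ and is stationary.

Outside $U$ we have $|T|\ge8R$, so $\chi^2(D,\cdot)\ge49R^2$. The ball $|u|<1$ has prior mass at least $c\sigma^p$, and on it $\chi^2(D,\cdot)\le(R+2)^2$. The posterior mass outside $U$ is thus negligible too.

Hence $\eta$ is negligible. Applying Theorem 2 and averaging over $\xi$ proves the claim. ∎

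### C.2 Proof of Theorem 4(i)

We exhibit pairs of datasets whose posteriors are easier to tell apart than their pseudo-data.

Centre the chart at $\theta^*$, so that the data $(x,r)$ form a standard Gaussian vector. On $U$ the posterior is proportional to $\exp(-\frac12|u-x|^2+F)$, with $F$ as in Eq. (2.1). For bounded $(x,r)$, its mass outside $U$ is negligible, as above. On $U$,

$$F=\sigma\big(\bar a\cdot u+\tfrac12u^T\bar Au\big)+O\big(\sigma^2(1+|u|^4)\big),\qquad \bar a=\nabla\bar\ell(0),\quad\bar A=r\cdot\nabla^2\bar h(0),$$

and $\sup_U|F|\to0$.

Since the model is curved, there is a unit vector $e$ with $\partial_e^2\bar h(0)\ne0$. Restrict to $|x|\le1$, and to a bounded non-empty open set of $r$ on which $\lambda=e^T\bar Ae\ge1$.

Consider the two datasets $D_\pm=(x\pm e,r)$. Up to $O(\sigma^2)$ in $L^1$, the posterior density of $w=u-x\mp e$ relative to $\gamma$ is

$$1+\sigma\big[(\bar a+\bar Ax\pm\bar Ae)\cdot w+\tfrac12(w^T\bar Aw-\operatorname{tr}\bar A)\big].$$

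Let $E=\{u\in U:e\cdot(u-x)>0\}$, which corresponds to $e\cdot w>\mp1$. Using $\int_t^\infty w\,\phi(w)\,dw=\phi(t)$ and $\int_t^\infty(w^2-1)\phi(w)\,dw=t\phi(t)$, we get

$$\Pi_{D_\pm}(E)=\Phi(\pm1)+\sigma\phi(1)\big[e\cdot(\bar a+\bar Ax)\pm\tfrac12\lambda\big]+O(\sigma^2).$$

Consequently,

$$\Pi_{D_+}(E)-\Pi_{D_-}(E)=2\Phi(1)-1+\sigma\lambda\phi(1)+O(\sigma^2).$$

The pseudo-data laws $\mathcal N(D_\pm,I)$ are at distance exactly $2\Phi(1)-1$. Applying the same fitting algorithm to both cannot increase this distance. By the triangle inequality, the error $\mathcal E(D)=d(Q_{\rm std},\Pi_D)$ satisfies

$$\mathcal E(D_+)+\mathcal E(D_-)\ge\sigma\phi(1)-K\sigma^2,$$

with $K$ independent of the algorithm. Integrate this over the chosen set of $(x,r)$. The density of the data is bounded below on bounded sets, so $\mathbb E\,\mathcal E(D)\ge c\sigma$. ∎

### C.3 Proof of Theorem 4(iii)

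In the original units, the fitted prediction is $y$ clipped to $[1,4]$. The posterior of $T$ has a density on this interval, so clipping does not change the distance from it. It suffices to bound the distance between that posterior and all Gaussians.

Fix $\xi$. The posterior density of $u=(T-D)/\sigma$ is proportional to $(1+\sigma u/D)^{-1/2}e^{-u^2/2}$ on its support. Expanding the logarithm of the first factor, this density equals

$$g_\sigma(u)-\frac{\sigma^3u^3}{6(\theta^*)^6}\,\phi(u)+o(\sigma^3)\qquad\text{in }L^1,$$

where $g_\sigma$ is a Gaussian density converging to $\phi$.

Suppose that, along some sequence $\sigma\to0$, Gaussians $\tilde g_\sigma$ lie within $o(\sigma^3)$ of the posterior. Then $\|\tilde g_\sigma-g_\sigma\|_1=O(\sigma^3)$, so their means and variances differ by $O(\sigma^3)$. Along a subsequence, $\sigma^{-3}(\tilde g_\sigma-g_\sigma)$ converges in $L^1$ to $\phi$ times a polynomial of degree at most two. This contradicts the cubic term above.

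Thus, for each $\xi$, the least distance divided by $\sigma^3$ has a positive lower limit. Fatou's lemma completes the proof. ∎

### C.4 Proof of Proposition 3

Here $r=O(\sigma^{-1})$ and $B=O(\sigma)$. The matrix $A$ is fixed, while $a,b,L,S,W\to0$. The limit of the posterior follows from Laplace's method.

In the original units, the pseudo-data converge in probability to $D_s=T(\hat\theta)+s(D-T(\hat\theta))$. For $\theta\ne\hat\theta$ and $0\le s\le1$,

$$|T(\theta)-D_s|\ge|T(\theta)-D|-(1-s)|D-T(\hat\theta)|>|T(\hat\theta)-D_s| .$$

So $\hat\theta$ is also the unique best fit to $D_s$, and the replica fits converge to it.

Since $I-sA\succ0$, the implicit function theorem applies to the stationarity equation. It gives $u=(I-sA)^{-1}z+o(1)$ in probability. The limiting covariance is $(I-sA)^{-1}(\lim P)^{-1}(I-sA)^{-1}$, which yields the three replica entries. ∎

## References

1. M. N. Costantini, L. Mantani, J. M. Moore, V. Schütze Sánchez, M. Ubiali, *Colibri: A new tool for fast-flying PDF fits*, arXiv:2510.03391.
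2. E. Cole, V. Schütze Sánchez, *Recent developments in Colibri: a neural-network PDF model and improved Bayesian sampling*, arXiv:2611.34502.
3. S. Forte, L. Garrido, J. I. Latorre, A. Piccione, JHEP 05 (2002) 062.
4. L. Del Debbio, T. Giani, M. Wilson, Eur. Phys. J. C 82 (2022) 330.
5. M. N. Costantini, M. Madigan, L. Mantani, J. M. Moore, *A critical study of the Monte Carlo replica method*, arXiv:2404.10056.
6. M. N. Costantini, *Propagating data noise through the fit: the Monte Carlo replica distribution*, arXiv:2606.28492.
7. J. M. Bardsley, A. Solonen, H. Haario, M. Laine, SIAM J. Sci. Comput. 36 (2014) A1895.
8. D. S. Oliver, *Metropolized randomized maximum likelihood for sampling from multimodal distributions*, arXiv:1507.08563.
9. Y. Ba, J. de Wiljes, D. S. Oliver, S. Reich, *Randomized maximum likelihood based posterior sampling*, arXiv:2101.03612.
10. B. Efron, *Bayesian inference and the parametric bootstrap*, arXiv:1301.2936.
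11. M. A. Newton, A. E. Raftery, J. R. Stat. Soc. B 56 (1994) 3; E. Pompe, arXiv:2103.14445.
12. Anya Katsevich, *The Laplace approximation accuracy in high dimensions: a refined analysis and new skew correction*, arXiv:2306.07262.
13. Alexander Katsevich, Anya Katsevich, *High-dimensional Laplace asymptotics up to the concentration threshold*, arXiv:2602.23151.
14. D. M. Bates, D. G. Watts, J. R. Stat. Soc. B 42 (1980) 1; A. Pázman, *Nonlinear Statistical Models* (Kluwer, 1993).
15. H. Cramér, Math. Z. 41 (1936) 405.
16. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006).
17. S. G. Bobkov, M. Ledoux, Geom. Funct. Anal. 10 (2000) 1028.
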